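\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\begin{document}
\title{{\bf Extension of log pluricanonical forms from log canonical centers
of compact K\"ahler manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
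\maketitle
\begin{abstract}
\noindent We prove Tsuji's extension theorem for log pluricanonical forms on
every compact K\"ahler manifold. The log canonical center may be singular and of
any codimension, and the twisting metric may have arbitrary singularities.
Tsuji's boundedness hypothesis on the center is replaced by $L^p$ integrability
and a lower bound for Lelong numbers, and this bound cannot be lowered. The metric on the
center has a sub extension with semipositive curvature. Under a condition on
the twisting metric we also treat centers with several log canonical places,
for which Tsuji's statement is empty.\vspace{3mm}\\
2020 Mathematics Subject Classification: 32J25, 14E30, 32U05, 32W20
\end{abstract}
\tableofcontents

\section{Introduction}
This paper extends sections of $m(K_X+L)$ from a log canonical center $S$ of a
compact K\"ahler manifold $X$. The result contains the main theorem of Tsuji
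\cite[Theorem 1.2]{Ts}, in which $X$ is projective and $S$ is smooth.

\subsection{The extension problem}
The method of Siu \cite{Si} and P\u aun \cite{Pa} for the invariance of plurigenera
has led to many extension theorems from divisors \cite{Ta,HM,Cl,Va,BP,DHP}.
Centers of higher codimension were treated by Kim \cite{Ki} and by Tsuji, whose
motivation was the abundance conjecture (a proof of which is announced in \cite{OAI}).
All these works use an ample line bundle.

K\"ahler results are recent. Li, P\u aun, Wang and Zhou \cite{LPWZ} proved the
invariance of plurigenera in smooth K\"ahler families; see \cite{Tw} for a twisted
version. Following Cao and P\u aun \cite{CP}, Li, Wang, Zhou and Zhu \cite{LWZZ}
proved the dlt extension conjecture for K\"ahler pairs. In these theorems one
extends either from a fiber of a submersion, or from the boundary of a pair whose
adjoint class is nef. In Tsuji's problem the codimension is arbitrary and the
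twist need not be klt. Moreover $K_X+L$ is not assumed to be pseudoeffective on
$X$: this is part of the conclusion.

\subsection{Main results}\label{setting}
We write a singular hermitian metric as $e^{-\varphi}$ and call $\varphi$ its
weight. The weight is psh if the curvature is semipositive. For a divisor
$\Delta$ put $\varphi_\Delta=\log|s_\Delta|^2$. The generic Lelong number along a
prime divisor $E$ is denoted by $\ord_E$. The following data are fixed throughout.
\begin{enumerate}
\item $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n$,
$L$ is a line bundle on $X$, and $D:=K_X+L$.
\item $\varphi'\le\varphi$ are psh weights on $L$, $a\in(0,1)$ is rational, and
$\Delta$ is an effective $\mathbb Q$-divisor such that
$\vartheta':=\varphi'-\varphi_\Delta/a$ is psh. We put
$\vartheta:=(1-a)\varphi+a\vartheta'$, so that
\[
(1-a)\varphi+a\varphi'=\varphi_\Delta+\vartheta .
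\]
\item $S$ is an irreducible component of the non-klt locus of $(X,\Delta)$. The
pair is log canonical at the general point of $S$, and
$\vartheta|_S\not\equiv-\infty$.
\end{enumerate}
Tsuji's data $(h_L=e^{-\varphi_L},\sigma_0,m_0,\alpha,d)$ give such data on the
bundle $dL$: take $\varphi=d\varphi_L$, $\varphi'=\frac d{m_0}\log|\sigma_0|^2-C$,
$a=\alpha m_0/d$ and $\Delta=\alpha(\sigma_0)$.

Fix a log resolution $\pi:Y\to X$ and write $K_Y+B=\pi^*(K_X+\Delta)$. Let
$F=\sum F_j$ be the sum of the components of $B$ of coefficient $1$ which map onto
$S$. We call $S$ {\bf exceptional} if $F$ is irreducible. For a prime divisor $E$
on a modification of some $F_j$, let $A(E)$ be its log discrepancy for the pair
$(F_j,(B-F_j)|_{F_j})$. We call $E$ {\bf vertical} if it does not dominate $S$.
For a prime divisor $P$ on a resolution of $S$ put
\[
\delta_P:=1-\min_E\frac{A(E)}{\ord_E(P)}+\ord_P\vartheta ,
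\]
where $E$ runs over the divisors that map onto $P$. The minimum is a log canonical
threshold, and $\delta_P$ is the coefficient of $P$ in the discriminant of
subadjunction. A psh weight $\tau$ on $D|_S$ means one on a resolution of $S$.
Our hypothesis on it is
\begin{equation}\tag{H}
\ord_P\tau\ge\lfloor\delta_P\rfloor\quad\mbox{for every prime divisor $P$ on every resolution of $S$.}
\end{equation}

If $S$ is exceptional, let $\mu$ be $e^{-\vartheta}$ times the residue of
$e^{-\varphi_\Delta}$ along $F$. Thus $e^\tau\mu$ is a measure on $F$. If locally
$F=\{z_1=0\}$ and $B-F=\sum_{i>1}b_i\{z_i=0\}$, its density is comparable to
$e^{\tau-\vartheta}\prod_{i>1}|z_i|^{-2b_i}$.

\begin{theorem}\label{main}
Suppose that $S$ is exceptional. Let $\tau$ be a psh weight on $D|_S$ which
satisfies {\em (H)} and such that $e^\tau\mu$ has an $L^p$ density for some $p>1$.
Then there is a psh weight $\Phi$ on $K_X+L$ with
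\[
\Phi|_S\ge\tau .
\]
For every $m\ge1$, each $f\in H^0(S,mD)$ with $\int|f|^2e^{-(m-1)\tau}\mu<\infty$
extends to an element of
\[
H^0\big(X,\OO_X(m(K_X+L))\otimes\I(\varphi+(m-1)\Phi)\big).\quad\square
\]
\end{theorem}

\begin{corollary}\label{cor}
If $S$ is exceptional and $\mu$ is locally finite, then
\[
H^0(X,m(K_X+L))\to H^0(S,m(K_X+L))
\]
is surjective for every $m\ge1$. $\square$
\end{corollary}

The AZD $h_S=e^{-\tau}$ constructed in \cite[\S2.3]{Ts} is such that
$\pi_*(e^\tau\mu)$ has bounded density on $S$. This implies the hypotheses of Theorem
\ref{main} (Section \ref{end}). If $S$ is not exceptional, the residue measure on $S$
is identically infinite \cite[\S8.2]{Ts} and Tsuji's theorem gives no sections.
The next theorem applies in that case too.

\begin{theorem}\label{second}
Let $S$ be as in {\em 3}, not necessarily exceptional. Suppose that there are a psh weight
$\varphi^\flat\ge\varphi$ on $L$ and a modification $\rho:X'\to X$, with $X'$
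smooth and K\"ahler, such that $\I(\rho^*\varphi^\flat)$ is invertible. Let $\tau$
be a psh weight on $D|_S$ satisfying {\em (H)}, and let $f\in H^0(S,mD)$, $m\ge1$.
If for some $\eta>0$
\begin{equation}\label{I}
\ord_Ef+A(E)>(1+\eta)\ord_E\big(\vartheta+(m-1)\tau\big)\quad\mbox{for all vertical $E$,}
\end{equation}
then $f$ extends to an element of $H^0(X,\OO_X(mD)\otimes\I(\varphi))$. $\square$
\end{theorem}

Condition (\ref{I}) is the valuative form of the $L^2$ condition in Theorem
\ref{main}. The weight $\varphi^\flat$ exists if $\varphi$ has analytic
singularities. It also exists, for arbitrary $\varphi$, if $L$ has some psh weight
with trivial multiplier ideal, for instance if $L$ is semipositive.

\begin{example}{\em
The bound in (H) cannot be lowered by any positive amount. Let $X$ be the blow-up
of $\mathbb P^2$ at a point, with exceptional curve $C$, and let $L$ be the pull-back of
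$\OO(3)$. Let $S=\Delta$ be the strict transform of a line $\{l=0\}$ through the
point. Take $a=1/2$, $\varphi=3\varphi_{FS}$ and $\varphi'=2\log|l|^2+\varphi_{FS}$.
Then $D=C$, and $\delta_P=1$ at $P=S\cap C$. For $m\ge2$ there is a section $f$ of
$mD|_S$ vanishing to order $m-1$ at $P$, and it does not extend. The weight
$\tau=\frac1m\log|f|^2$ satisfies both integrability conditions, and
$\ord_P\tau=1-1/m$.

It is also necessary that $a<1$ and that $L$ is a line bundle rather than a
$\mathbb Q$-line bundle. To see this, let $S=\Delta$ be a point of $\mathbb P^1$ and let
$(\deg L,a)$ be $(1,1)$ or $(3/2,2/3)$.} $\square$
\end{example}

\begin{remark}{\em
We have not been able to remove the hypothesis on $\varphi^\flat$ from Theorem
\ref{second}. Two recent preprints are used as inputs: both theorems rely on
Hacon--Xie \cite{HX}, and Theorem \ref{second} also relies on \cite{LWZZ}.} $\square$
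\end{remark}

The paper is arranged as follows. Section 2 lists the known results we need, and
Section 3 proves a lifting lemma. Section 4 constructs a sub extension of $\tau$ with
curvature $\ge-t\omega$ for every $t>0$. It replaces Siu's induction by a
continuity argument in $t$, in which sections are extended over Stein open subsets of
a canonical model. Section 5 contains two results on Monge--Amp\`ere equations.
They are used in Section 6 to make the sub extension uniform in $t$, which proves Theorem
\ref{main}. Section 7 proves Theorem \ref{second}.

\section{Preliminaries}
\subsection{Singular weights}
We normalize $dd^c\log|z|^2=\delta_0$. Weights are compared with functions through
fixed smooth weights, and pull-backs are often left out of the notation. A weight is
{\bf $t$-psh} if its curvature is $\ge-t\omega$. Analytic singularities have rational
exponent and bounded remainder.

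We freely use Siu's decomposition, Skoda's uniform integrability theorem, strong
openness \cite{GZh} and Demailly's approximation \cite{De}. If $\chi,\chi'$ are
quasi-psh and $e^{\chi-\chi'}$ is integrable, then $\ord_\Gamma\chi'-\ord_\Gamma\chi$
is at most the log discrepancy of the divisor $\Gamma$; the inequality is strict
if $\chi$ has analytic singularities. Pull-back by a surjective map preserves the
vanishing of Lelong numbers \cite{Fa}. Hence $\ord_E\chi=\ord_E(P)\ord_P\chi$ if
$\chi$ is quasi-psh on $S$ and $E$ maps onto $P$.

\subsection{Monge--Amp\`ere measures}
Let $\theta$ be a smooth closed $(1,1)$-form on a compact K\"ahler manifold, and let
$\MA(u)$ be the non-pluripolar measure $(\theta+dd^cu)^n$. For $u,u'\in\PSH(\theta)$
the following hold \cite{DDL}.
\begin{enumerate}
\item[(P1)] If $u\le u'+O(1)$, then $\int\MA(u)\le\int\MA(u')$.
\item[(P2)] If $u\le u'$, then $\MA(u)\le\MA(u')$ on $\{u=u'\}$. This statement is local.
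\item[(P3)] If $u$ is the $\theta$-psh envelope of a quasi-continuous function $h$,
then $\MA(u)$ is carried by $\{u=h\}$.
\end{enumerate}
If $\theta\ge0$, $\int\theta^n>0$ and $\mathfrak m\neq0$ has an $L^p$ density, $p>1$,
then $\MA(u)=e^u\mathfrak m$ has a unique bounded solution, which dominates every
bounded subsolution. For K\"ahler $\theta$ the solution depends continuously, in the sup norm, on
$\mathfrak m\in L^p$. See \cite{GZ}.

\begin{theorem}[Witt Nystr\"om \cite{WN}]\label{wn}
Let $\alpha$ be a big class on a compact K\"ahler $n$-fold $W$, and let $F$ be a smooth
connected hypersurface meeting the K\"ahler locus of $\alpha$. Then
$\frac d{dk}\vol(\alpha+kF)|_{k=0}=n\sup\int_F\Theta^{n-1}$. Here $\Theta$ runs over
the K\"ahler currents in $\alpha$ with analytic singularities not containing $F$, and
the product is non-pluripolar. $\square$
\end{theorem}

\subsection{$L^2$-extension theorem}
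\begin{theorem}[Zhou--Zhu {\cite[Theorem 1.1]{ZZ}}]\label{zz}
Let $O$ be a holomorphically convex K\"ahler manifold and let $\chi'\le\chi$ be psh
weights on a line bundle $Q$. Put $\chi_a=(1-a)\chi+a\chi'$ with $0<a<1$. Then every
section of $\OO(K_O+Q)\otimes\I(\chi)/\I(\chi_a)$ lifts to a section of
$\OO(K_O+Q)\otimes\I(\chi)$. $\square$
\end{theorem}
This is the case $h=e^{-\chi}$, $\psi=a(\chi'-\chi)$ of the cited theorem, which
generalizes \cite{CDM}.

\subsection{K\"ahler minimal models}
\begin{theorem}[Hacon--Xie {\cite[Theorem 1.1]{HX}}]\label{hx}
Let $Y_0$ be a compact K\"ahler $n$-fold, $B_0$ a simple normal crossing divisor with
coefficients in $[0,1)$, and $\beta$ a nef and big class. If $\alpha=K_{Y_0}+B_0+\beta$ is
pseudoeffective, it has a good log terminal model $Y_1$. Thus there are a K\"ahler
manifold $W$, bimeromorphic morphisms $p:W\to Y_0$ and $q:W\to Y_1$, and a morphism $g$
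from $W$ onto a compact K\"ahler space $(Z,\kappa)$ factoring through $q$, such that
\[
p^*\alpha=[g^*\kappa]+N,\qquad N\ge0,\qquad N+K_{W/Y_0}\mbox{ is $q$-exceptional.}\quad\square
\]
\end{theorem}
One may replace $W$ by any higher smooth K\"ahler model. The exceptionality has three standard
consequences.
\begin{enumerate}
\item[(M1)] Every positive current in $p^*\alpha$ is $\ge[N]$.
\item[(M2)] $N$ is the negative part of the divisorial Zariski decomposition of
$p^*\alpha$ (\cite{Bo}, \cite[Appendix A]{DHY}). So if $\Theta_j\in p^*\alpha$ and
$\Theta_j\ge-o(1)\omega_W$, then $\liminf\ord_\Gamma\Theta_j\ge\ord_\Gamma N$ for every
prime divisor $\Gamma$.
\item[(M3)] $(g^*\kappa)^{n-1}\cdot(N+K_{W/Y_0})=0$.
\end{enumerate}

\section{Lifting adjoint sections}
A {\bf test pair} $(\Gamma,E)$ consists of a prime divisor $\Gamma$ on a smooth
modification of $Y$ meeting the strict transform of some $F_j$ transversally, and a
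vertical component $E$ of the intersection. For a quasi-psh $\chi$ on $X$ we have
\begin{equation}\label{restr}
\ord_\Gamma\chi\le\ord_E(\chi|_S).
\end{equation}

\begin{lemma}\label{lift}
Let $w$ be a psh weight on a line bundle $Q$ with zero generic Lelong number along
$S$, and let $\eta>0$. There is a finite set of test pairs with the following
property. Let $O\subset X$ be open and holomorphically convex, and let $f$ be a weakly
holomorphic section of $D+Q$ on $S\cap O$. If
\[
\ord_Ef+A(E)>(1+\eta)\ord_\Gamma(\vartheta+w)
\]
holds over $O$ for these pairs, then $f$ extends to a section of
$\OO(D+Q)\otimes\I(\varphi+w)$ on $O$. $\square$
\end{lemma}
{\bf Proof.} Put $\gamma=\vartheta+w$ and, locally,
$\gamma_k=\frac1k\log|\I(k\gamma)|^2$. Then $\gamma\le\gamma_k+O(1)$, and
$e^{k(\gamma_k-\gamma)}$ is integrable. Choose $t\in(0,1)$ with
$1-t+t/(1-a)\le1+\eta/2$. For $c\in\{1,1-t\}$ and large $k$ we have
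\begin{equation}\label{holder}
\I(c\varphi_\Delta+(1+\eta)\gamma_k)\subset\I(c\varphi_\Delta+(1+\eta/2)\gamma).
\end{equation}
Indeed, put $x=(1+\eta/2)/(1+\eta)$ and $y=(1+\eta/2)/k$. For a germ $h$ in the left hand side put
$J=|h|^2e^{-c\varphi_\Delta}$. Then
\[
Je^{-(1+\eta/2)\gamma}=(Je^{-(1+\eta)\gamma_k})^x\,(e^{k(\gamma_k-\gamma)})^y\,J^{1-x}.
\]
As $X$ is compact, $J\in L^p_{loc}$ with $p>1$ independent of $h$ and $k$. So
H\"older's inequality applies when $y$ is small. Fix such a $k$.

Take a log resolution $\pi':Y'\to X$ of $\Delta$ and $\I(k\gamma)$ which dominates $Y$
and agrees with it over the general point of $S$. Put
$B'=\pi'^*\Delta-K_{Y'/X}+(1+\eta)\dv\gamma_k$. Our test pairs are those in which
$\Gamma$ is a component of $B'$.

The pull-backs of $f$ to the $F_j$ agree on the components of $F_j\cap F_l$ which
dominate $S$. They vanish on the vertical components, because there $A(E)=0$. So they
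define a section on $F$. A component of $B'-F$ whose image contains $S$ has
coefficient $<1$. Along the intersection of $F$ with any other component $\Gamma$, the
hypothesis gives $\ord_Ef\ge\lfloor\ord_\Gamma B'\rfloor$. Thus $f$ is a section of
$\OO_F(F-\lfloor B'\rfloor)$, twisted by $D+Q$.

By local vanishing $R^1\pi'_*\OO(-\lfloor B'\rfloor)=0$. Hence $f$ has local extensions in
\[
\pi'_*\OO(F-\lfloor B'\rfloor)\subset\I((1-t)\varphi_\Delta+(1+\eta)\gamma_k),
\]
and their differences lie in $\I(\varphi_\Delta+(1+\eta)\gamma_k)$. We have
\[
\varphi\ge(1-t)(\varphi_\Delta+\vartheta)+t\varphi\ge(1-t)\varphi_\Delta+(1+\eta/2)\vartheta-O(1).
\]
So by (\ref{holder}) the local extensions lie in $\I(\varphi+w)$ and their differences
in $\I(\varphi_\Delta+\vartheta+w)$. The latter ideal vanishes on $S$. Now apply Theorem
\ref{zz} with $\chi=\varphi+w$ and $\chi'=\varphi'+w$. $\square$

\section{Sub extension with a loss of positivity}
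In this section $S$ need not be exceptional, and $\tau$ is only assumed to satisfy (H).

\subsection{The models}\label{models}
Fix $\e>0$ and an $\e$-psh weight $\varphi_\e\ge\varphi$ on $L$ with analytic
singularities. On a log resolution $Y_\e\to X$ of $\varphi_\e$ write
$\dv\varphi_\e-K_{Y_\e/X}=\sum c_i\Gamma_i$, and put
\[
G_i=\big(\min\{c_i,\lfloor\ord_{\Gamma_i}\varphi-\ord_{\Gamma_i}K_{Y_\e/X}\rfloor\}\big)^+,\quad
G=\sum G_i\Gamma_i,\quad H=\sum(-c_i)^+\Gamma_i .
\]
The divisor $H$ is exceptional and has no component in common with $G$. The divisor
$B_0=\sum c_i\Gamma_i+H-G$ has coefficients in $[0,1)$. Let
\[
\PP_t=\{\mbox{$t$-psh weights $V$ on $D$ with $\ord_{\Gamma_i}V\ge G_i$ for all $i$}\}.
\]
Suppose that $t>\e$ and $\PP_t\ne\emptyset$. On $Y_\e$ the class
\[
D+t\omega+H-G=K_{Y_\e}+B_0+(L+t\omega-\dv\varphi_\e)
\]
is pseudoeffective, and the last summand is nef and big. Apply Theorem \ref{hx}.
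Let $r:W\to X$ be the induced map, and put $\theta=g^*\kappa$ and $\Sigma=N+p^*(G-H)$.
All these objects depend on $t$. There is a weight $V_t$ on $r^*D$ with
\begin{equation}\label{Vt}
dd^cV_t+t\omega=\theta+[\Sigma].
\end{equation}
It is $t$-psh on $X$ outside a set of codimension two, hence on all of $X$. So
$\Sigma\ge0$ and $V_t\in\PP_t$. By (M1),
\begin{equation}\label{Pt}
\PP_t=V_t+\PSH(W,\theta).
\end{equation}

\begin{proposition}\label{loss}
For every $t>\e$ we have $\PP_t\neq\emptyset$, and $\tau\le V_t+O(1)$ on $S$. $\square$
\end{proposition}

\subsection{The inductive step}
The next lemma is where we use that $L$ is a line bundle.

\begin{lemma}\label{step}
Let $t>\e$ and $\PP_t\ne\emptyset$. Suppose that $S\not\subset r(\Sigma)$, and that
there is a $t_1$-psh weight $\tau_1\le V_t+O(1)$ on $D|_S$ with $t_1<t$. Then
$\tau\le V_t+O(1)$ on $S$. Moreover there are $t'<t$ and $V'\in\PP_{t'}$ with
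$V'|_S\not\equiv-\infty$. $\square$
\end{lemma}
{\bf Proof.} By (\ref{Vt}), $\theta$ is exact near each fiber of $r$ over
$X\setminus r(\Sigma)$, so $g$ is constant on these fibers. Thus the meromorphic map
from $X$ to $Z$ is holomorphic off $r(\Sigma)$. Let $X^\circ$ be a K\"ahler resolution
of its graph which agrees with $X$ off $r(\Sigma)$. We still write $g:X^\circ\to Z$ and
$\theta=g^*\kappa$. Let $S'$ be a resolution of the strict transform of $S$. On $S'$ the
current $dd^cV_t+t\omega-\theta$ is an effective divisor, and
$\theta+dd^c(\tau_1-V_t)\ge(t-t_1)\omega$. Restricting to a general fiber, we see that
$S'\to Z$ is generically finite. In its Stein factorization $S'\to\bar S\to Z$, the first
map is therefore bimeromorphic and $\bar S$ is normal.

Consider the coherent sheaf
\[
\mathcal S=g_*\big(\OO(K_{X^\circ}+L)\otimes\I(\varphi)\big).
\]
We regard its local sections as meromorphic sections of $D$. The data of Section
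\ref{setting} pull back to $X^\circ$. The sum $\ord_Ef+A(E)$ is the same whether it
is computed on $X$ or on $X^\circ$.

Let $P\subset S'$ be a prime divisor which is not contracted in $\bar S$. By (H) the
integer $c=\lfloor\ord_P\tau\rfloor$ is greater than $\delta_P-1$. So for some
$\eta>0$,
\[
c\ord_E(P)+A(E)>(1+\eta)\ord_E\vartheta\quad\mbox{for all $E$ mapping onto $P$.}
\]
Take the test pairs of Lemma \ref{lift} for $X^\circ$, $w=0$ and this $\eta$. Let $x$ be
a general point of $P$, and let $O$ be a small Stein neighbourhood of $g(x)$. The component
of the preimage of $O$ in $\bar S$ which contains $x$ is smooth, and it meets no center
of these finitely many $E$ other than $P$. On this component let $f$ be a section of order
exactly $c$ along $P$, and on the other components let $f=0$. Since $g^{-1}(O)$ is
holomorphically convex, Lemma \ref{lift} and (\ref{restr}) extend $f$ to an element of
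$\mathcal S(O)$. The same argument at a general point of $S'$ gives a local section of
$\mathcal S$ which is nonzero there.

Choose a finite open cover of $Z$, generators $s_{\nu j}$ of $\mathcal S$ on its
members, and smooth cut-off functions with $\sum\chi_\nu^2=1$. Put
\[
\varrho=\log\sum_\nu(\chi_\nu\circ g)^2\sum_j|s_{\nu j}|^2 .
\]
The psh weights $\log\sum_j|s_{\nu j}|^2$ differ by bounded functions on overlaps, and
the cut-offs come from $Z$. So the gluing lemma \cite[\S3]{De} gives
$dd^c\varrho\ge-M\theta$ for some $M>0$, outside the exceptional locus of $X^\circ\to X$. By the previous
paragraph, $\varrho|_S\not\equiv-\infty$ and $\ord_P\varrho\le\ord_P\tau$ for every $P$
as above.

By (\ref{Vt}) the weight
\[
V'=\frac{\varrho+MV_t}{1+M}
\]
is $t'$-psh with $t'=Mt/(1+M)<t$. This holds outside a set of codimension two, hence on
$X$. Since $|s_{\nu j}|^2e^{-\varphi}$ is integrable and orders of sections are integers,
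$\ord_{\Gamma_i}\varrho\ge G_i$ whenever $G_i>0$. So $V'\in\PP_{t'}$, which proves the
second assertion.

By (\ref{Pt}) we have $V'\le V_t+O(1)$, that is, $\varrho\le V_t+O(1)$. Hence
$\ord_PV_t\le\ord_P\tau$ for every $P$ as above. So $\tau-V_t$ is $\theta$-psh on $\bar S$
outside a set of codimension two. As $\bar S$ is normal, $\tau-V_t$ is bounded
above. $\square$

\subsection{Proof of Proposition \ref{loss}}
Let $t_0$ be the infimum of the $t>\e$ for which some element of $\PP_t$ is not
identically $-\infty$ on $S$. It is finite, because the image of $G$ lies in
$\{\varphi=-\infty\}$ and so does not contain $S$. By (\ref{Pt}), Lemma \ref{step} applies to
every $t>t_0$ and gives $\tau\le V_t+O(1)$. It remains to show that $t_0=\e$.

Suppose that $t_0>\e$. By compactness and the semicontinuity of Lelong numbers,
$\PP_{t_0}\ne\emptyset$. Take the model $W$ for $t_0$ so that it dominates $Y$ and
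$\Sigma+F_1$ has simple normal crossings. By (M2),
\[
\ord_\Gamma\Sigma\le\liminf_{t\downarrow t_0}\ord_\Gamma V_t
\]
for every prime divisor $\Gamma\subset W$. The right hand side is zero if
$r(\Gamma)\supset S$, so $S\not\subset r(\Sigma)$. By (\ref{restr}) it is at most
$\ord_E\tau$ for every test pair $(\Gamma,E)$. Hence $dd^c\tau\ge[\Sigma|_{F_1}]$ on $F_1$,
that is, $\tau\le V_{t_0}+O(1)$. So Lemma \ref{step} applies at $t_0$ with $\tau_1=\tau$ and
$t_1=0$. Its second assertion contradicts the definition of $t_0$. $\square$

\section{Supersolutions of Monge--Amp\`ere equations}
\subsection{Geodesics of supersolutions}
We identify a function of $s\ge0$ with a radial function of $\sigma$ by
$s=-\log|\sigma|^2$, and put $\mathbb A_T=\{0<s<T\}$. The geodesic joining bounded
$u_0,u_T\in\PSH(W,\theta)$ is the largest $\theta$-psh function on $W\times\mathbb A_T$
with these boundary values.

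The next proposition adapts the entropy comparison of \cite{LPWZ}, which rests on
\cite{BB}, to a singular and moving twist. We prove it with approximate geodesics, in
the spirit of \cite{CLP}.

\begin{proposition}\label{geo}
Let $(W,\omega_W)$ be a compact K\"ahler $n$-fold, $\theta\ge0$ a smooth closed form with
$\int\theta^n>0$, and $N'\ge0$ an $\mathbb R$-divisor with $\theta^{n-1}\cdot N'=0$. Let
$\mathfrak m_s$, $0\le s\le T$, be measures with $L^p$ densities, $p>1$, such that
$|\log(\mathfrak m_s/\mathfrak m_{s'})|\le C|s-s'|$. Suppose that the weight
$\log\mathfrak m_s$ on $K_W$ satisfies
\[
dd^c\log\mathfrak m_s\le\theta+[N']\quad\mbox{on }W\times\mathbb A_T .
\]
If a bounded geodesic $u_s$ satisfies $\MA(u_s)\le e^{u_s}\mathfrak m_s$ for $s=0,T$, then
it does so for all $s$. $\square$
\end{proposition}
{\bf Proof.} The hypothesis implies $\mathfrak m_s\ge c|s_{N'}|^2\omega_W^n$. For
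$i=0,T$ write $\MA(u_i)=e^{u_i}\mathfrak m_i'$, so that $\mathfrak m'_i\le\mathfrak m_i$. Put
$\theta_j=\theta+\omega_W/j$. The solutions of $(\theta_j+dd^cu)^n=e^u\mathfrak m'_i$
decrease to $u_i$. Choose smooth volume forms $\mathfrak m'_{ij}\to\mathfrak m'_i$, in $L^p$ and
almost everywhere, such that the smooth solutions $u_{ij}$ of
$(\theta_j+dd^cu)^n=e^u\mathfrak m'_{ij}$ are within $1/j$ of these. By uniform integrability,
\begin{equation}\label{ends}
\int_W\log^+(\mathfrak m'_{ij}/\mathfrak m_i)\,e^{u_{ij}}\mathfrak m'_{ij}\longrightarrow0 .
\end{equation}

Fix $j$ and put $x=\log\sigma$. By Chen \cite{Ch}, for $\delta>0$ there is a smooth $u$
joining $u_{0j}$ and $u_{Tj}$ such that $\GG=\theta_j+dd^cu$ is K\"ahler and
\[
\GG^{n+1}=\delta\,\omega_W^n\wedge\sqrt{-1}\,dx\wedge d\bar x .
\]
As $\delta\to0$, the form $\GG$ stays bounded and $u$ tends in $C^1$ to the geodesic.
So for small $\delta$, both $|u|$ and $|\partial_su|$ are bounded independently of $j$.

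Let $\Omega$ be the restriction of $\GG$ to the fibers, let $\xi$ be a unit normal to
them, and let $\Box=\tr_\GG dd^c$. We have $\det\Omega=|dx|^2_\GG\det\GG$. Bochner's
formula gives $\Box\log|dx|_\GG^2\ge\Ric_\GG(\xi,\bar\xi)$. Since
$\Ric_\GG=\Ric_{\omega_W}$, we get
\[
\Box\log\det\Omega\ge-\tr_\Omega\Ric_{\omega_W}.
\]
Hence $\ell=\log(\Omega^n/e^u\mathfrak m_s)$ satisfies
$\Box\ell\ge-C(1+\tr_\Omega\omega_W)$ off $N'$. Apply Kato's inequality there, and note that
$\ell^++\log|s_{N'}|^2$ is quasi-psh everywhere. This gives
\begin{equation}\label{kato}
dd^c\ell^+\wedge\GG^n\ge-C\delta(1+\tr_\Omega\omega_W){\bf 1}_{\{\ell\ge0\}}dV-[N']\wedge\GG^n ,
\end{equation}
where $dV$ is a fixed volume form.

Since $\GG$ is bounded, $\delta\le C_j\det\Omega$ and
$\tr_\Omega\omega_W\le C_j/\det\Omega$. On $\{\ell\ge0\}$ we also have
$\det\Omega\ge c|s_{N'}|^2$. By dominated convergence, the mass of the first term on the
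right of (\ref{kato}) tends to $0$ with $\delta$. By Stokes' theorem the mass of the second
is $\big[n\int_{N'}\partial_su\,\Omega^{n-1}\big]_0^T\le C\theta_j^{n-1}\cdot N'$.

The function $I(s)=\int_W\ell^+\Omega^n$ is continuous on $[0,T]$, and $I''$ is the fiber
integral of the left hand side of (\ref{kato}). Using $1-e^{-\ell}\le\ell$, we obtain
\[
\int_W(\Omega^n-e^u\mathfrak m_s)^+\le I(s)\le\max\{I(0),I(T)\}+CT\,\theta_j^{n-1}\cdot N'+o(1).
\]
Let $\delta\to0$ and then $j\to\infty$. The right hand side tends to $0$ by (\ref{ends}).
The potentials converge first uniformly, and then decreasingly to $u_s$ up to an error
$1/j$. So their Monge--Amp\`ere measures converge. $\square$

\subsection{A uniform estimate}
The next lemma is a Ko\l odziej type estimate, proved with envelopes as in
\cite{GL}. The point is that the constant does not depend on $v$.

\begin{lemma}\label{uniform}
Let $(\Pi,\omega_\Pi)$ be a compact K\"ahler $n$-fold, $\nu$ a measure with $L^p$ density,
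$p>1$, and $c>0$. There is a constant $C$ with the following property. Let
$\theta\le\omega_\Pi$ be a smooth closed form, let $v>0$, and let $U,\hat\tau\in\PSH(\theta)$ satisfy
\[
\hat\tau\le U+O(1),\qquad\MA(U)\le v\,e^{U-\hat\tau}\nu,\qquad\int\MA(U)\ge cv .
\]
Then $U\ge\hat\tau-C$. $\square$
\end{lemma}
{\bf Proof.} We may assume that $\sup\hat\tau=0$ and $\nu\ge\omega_\Pi^n$. Choose
$x\in(0,1)$ such that $\int e^{-2x(w-\sup w)}d\nu\le C$ for all $w\in\PSH(\omega_\Pi)$.
Put $E_t=\{U<\hat\tau-t\}$ and $\nu_t=\nu(E_t)$.

For $t\ge0$ and $0<\lambda\le x$, let $w$ be the largest $\theta$-psh function with
\[
\lambda w+(1-\lambda)\hat\tau\le U+t,
\]
and let $\mathcal C$ be the set where equality holds. We have $w\ge U-O(1)$. So (P1), (P2)
and (P3) give $\lambda^ncv\le\int_{\mathcal C}\MA(U)$, and therefore
\begin{equation}\label{contact}
c\lambda^n\le\int_{\mathcal C}e^{-t+\lambda(w-\hat\tau)}d\nu .
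\end{equation}
For $y>0$ we have $w<-y/\lambda$ on $E_{t+y}$. With $K=-\sup w$ this gives
\begin{equation}\label{decay}
\nu_{t+y}\le Ce^{2xK-2xy/\lambda}.
\end{equation}

First take $\lambda=x$. For $t$ larger than a uniform constant, (\ref{contact}) forces
$K<0$. So by (\ref{decay}), $\nu_t\to0$ at a uniform rate.

Now suppose that $\nu_t$ is positive and small, and take $\lambda=(2\nu_t/c)^{1/n}$. On
$\mathcal C\cap E_t$ the integrand in (\ref{contact}) is at most $1$. On
$\mathcal C\setminus E_t$ we have $\hat\tau\le w\le-K$. So if $K\ge0$, then
\[
2\nu_t\le\nu_t+\int_{\{\hat\tau\le-K\}}e^{-x\hat\tau}d\nu\le\nu_t+Ce^{-xK}.
\]
Thus $e^{xK}\le C/\nu_t$ whatever the sign of $K$. By (\ref{decay}),
\[
\nu_{t+\sqrt\lambda}\le C\nu_t^{-2}e^{-2x/\sqrt\lambda}\le\nu_t/2
\]
once $\nu_t$ is below a uniform threshold. Iterate this. The increments $\sqrt\lambda$ decrease
geometrically, so $\nu_t=0$ for a uniform $t$. $\square$

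\section{Proof of Theorem \ref{main}}
We degenerate $Y$ to the normal bundle of $F$, as in \cite{WN}, with a twist modelled
on that of Berndtsson and Lempert \cite{BL}. Constants $C,C_0$ do not depend on $\e$.
Constants $c_\e,C_\e>0$ may depend on $\e$, but not on $s$ or $T$.

\subsection{Setup}
For small $\e$ choose $\e$-psh weights $\varphi_\e\ge\varphi$ and $\vartheta'_\e\ge\vartheta'$
with analytic singularities and continuous exponentials, bounded above uniformly in
$\e$. Put $\varphi'_\e=\varphi_\Delta/a+\vartheta'_\e$. Replacing $\varphi_\e$ by
$\max\{\varphi_\e,\varphi'_\e\}$, we may assume that $\varphi'_\e\le\varphi_\e$.

Use Section \ref{models} with $t=3\e$, and put $V=V_{3\e}$. We may assume that $W$
dominates $Y$ and that the strict transform of $F$, again called $F$, is smooth.
By Proposition \ref{loss}, $\tau\le V+C_\e$ on $S$. Also $\PP_{2\e}\neq\emptyset$, so $\theta$
is big. Put $v=\int\theta^n>0$, $b=\ord_F\Delta$, $b'=b/a$, and
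\[
\varphi_{\e,s}=\max\{\varphi_\e-bs,\ \varphi'_\e+(b'-b)s\},\qquad
\mathfrak m_s=v\,e^{V-\varphi_{\e,s}} .
\]
For fixed $s$ the difference $\varphi_{\e,s}-\varphi_\e$ is bounded. So on $W$ the density of
$\mathfrak m_s$ has the divisor
\[
\Sigma+K_{W/X}-\dv\varphi_\e=N+K_{W/Y_\e}-p^*B_0 ,
\]
and it is in $L^p$ for some $p>1$ because $(Y_\e,B_0)$ is klt. Moreover
$dd^c\varphi_{\e,s}+3\e\omega\ge[\dv\varphi_\e]$ on $W\times\mathbb A_T$. By (\ref{Vt}) and
(M3), Proposition \ref{geo} applies with $N'=N+K_{W/Y_\e}$.

Let $u_0$ be the bounded solution of $\MA(u_0)=e^{u_0}\mathfrak m_0$, and put
$\Phi_\e=V+u_0$. This weight is $3\e$-psh and $\int_Xe^{\Phi_\e-\varphi_\e}=1$, so
$\Phi_\e\le C$. We shall prove
\begin{equation}\label{goal}
\Phi_\e|_S\ge\tau-C .
\end{equation}

\subsection{A ray of supersolutions}
Let $k_0$ be the supremum of the $k$ for which $\theta-kF$ is big. For $0<k<k_0$, the divisor $F$
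meets the K\"ahler locus of $\theta-kF$. To see this, take a K\"ahler current with
analytic singularities for a larger $k$, remove its divisorial part along $F$, and
form a convex combination with $\theta$. By the concavity of $\vol^{1/n}$, the volume of
$\theta-kF$ is at least $2^{-n}v$ at $k=k_0/2$, and it vanishes at $k_0$. By Theorem \ref{wn} and the mean
value theorem there are $k\in(k_0/2,k_0)$ and a K\"ahler current $\Theta$ in $\theta-kF$, with
analytic singularities not containing $F$, such that
\begin{equation}\label{mass}
k\int_F\Theta^{n-1}\ge c_nv,\qquad c_n=2^{-n-1}/n .
\end{equation}
Write $\Theta+k[F]=\theta+dd^c\chi$ with $\chi\le0$. The function
$w_s=\max\{0,\chi+ks\}$ is $\theta$-psh on $W\times\mathbb A_T$.

Take coordinates $(z_1,z')$ at a general point of $F=\{z_1=0\}$, and put
$\zeta=z_1/\sigma$. Let $R=\{1<|\zeta|<2\}\times\{|z'|_\infty<1\}$, and let $R_s\subset W$ be
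the corresponding set at time $s$. Since $\ord_FK_{Y/X}=b-1$, we have
$\mathfrak m_s\ge c_\e\,d\lambda(\zeta,z')$ and $w_s\le C_\e$ on $R_s$. Here $d\lambda$ is
Lebesgue measure.

Let $e^hd\lambda$ be the volume form of the product Poincar\'e metric of $R$. Then $h$ is a
psh exhaustion, and $(\theta+dd^ch)^n\le C_\e e^hd\lambda$ on $R_T$. Let $u^T_T$ be the largest
$\theta$-psh function which is $\le h+M$ on $R_T$. It is bounded. If the constant $M$ is large,
independently of $T$, then by (P2) and (P3)
\[
u_T^T\ge w_T,\qquad\MA(u^T_T)\le e^{u_T^T}\mathfrak m_T .
\]
The $3\e$-psh weight $V+u_T^T$ is at most $C_\e$ on a subset of $X$ of volume
$\ge c_\e e^{-bT}$. Skoda's uniform estimate on $X$ gives $V+u_T^T\le C_0T+C_\e$. By the
compactness of normalized $\theta$-psh functions, also $u^T_T\le C_0T+C_\e$.

Let $u^T_s$ be the geodesic from $u_0$ to $u_T^T$. By maximality and convexity,
\[
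w_s-C_\e\le u_s^T\le u_0+(C_0+C_\e/T)s .
\]
By the maximum principle in $\sigma$, the function $u^T_s(\sigma\zeta,z')$ is bounded above on compact
subsets of $R$, uniformly in $\sigma$ and $T$. By Proposition \ref{geo},
$\MA(u_s^T)\le e^{u_s^T}\mathfrak m_s$.

Along a sequence $T\to\infty$ the $u^T$ converge to a $\theta$-psh function $u$ on
$W\times\mathbb A_\infty$. They are locally uniformly Lipschitz in $s$, so $u_s^T\to u_s$ in
$L^1$ for every $s$. The densities of $\MA(u_s^T)$ are bounded in $L^p$, and
$\limsup u_s^T\le u_s$. Hence the nonnegative quantity
$\int(u_s^T-u_s)(\MA(u_s)-\MA(u_s^T))$ tends to $0$. By integration by parts and the
Cauchy--Schwarz inequality, $\MA(u_s^T)\to\MA(u_s)$. We conclude that
\begin{equation}\label{ray}
w_s-C_\e\le u_s\le u_0+C_0s,\qquad\MA(u_s)\le e^{u_s}\mathfrak m_s,
\end{equation}
and that $u_s(\sigma\zeta,z')$ is bounded above on compact subsets of $R$, uniformly in $\sigma$.

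\subsection{The limit on the normal bundle}
Let $\mathbb D$ be the unit disc. Blow up $Y\times\mathbb D$ along $F\times\{0\}$. Let $\Pi$ be the exceptional divisor and $\tilde Y$
the strict transform of $Y\times\{0\}$. Then $\Pi\setminus\tilde Y$ is the normal bundle $N_F$, and
$(\zeta,z',\sigma)$ are local coordinates near it. This space does not depend on $\e$.

Put $\UU=V+u_s$. By (\ref{ray}), $\UU+C_0\log|\sigma|^2$ extends to a $3\e$-psh weight over
$\mathbb D$. Its Lelong number is at least $C_0$ on the open subset $R$ of $\Pi$, hence along all of $\Pi$.
So $\UU+C_0\varphi_{\tilde Y}$ is $3\e$-psh on the blow-up. Let $U$ be its restriction to $\Pi$, and put
$\hat\tau=\tau+C_0\varphi_{\tilde Y}$. Both are $3\e$-psh weights on the fixed
$\mathbb R$-line bundle $(D+C_0\tilde Y)|_\Pi$. We check the hypotheses of Lemma \ref{uniform}, with
$\MA=(3\e\omega+dd^c\,\cdot\,)^n$.

By (\ref{ray}), on $N_F$ we have
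\[
\UU\ge\max\{V,\ V+\chi_F+k\log|\zeta|^2\}-C_\e,\qquad\chi_F=(\chi-k\log|z_1|^2)|_F .
\]
In particular $\hat\tau\le U+C_\e$. Over a Zariski open subset of $F$, the fiber integral of the
Monge--Amp\`ere measure of this maximum is $k\sum_{i=0}^{n-1}\theta^i\wedge\Theta^{n-1-i}$.
So (P1) and (\ref{mass}) give $\int\MA(U)\ge c_nv$.

Near a Zariski open subset of $N_F$ the weight $\UU$ is locally bounded. By
Bedford--Taylor continuity, $\MA(U)$ is there the limit of the averages of
$\MA(\UU(\cdot,\sigma))$ over shrinking circles $|\sigma|=\mbox{const}$. In the coordinates
$(\zeta,z')$ the measures $e^{-\varphi_{\e,s}}$ converge locally uniformly on a Zariski open
set. Their limit only increases if we replace $\varphi_\e,\varphi'_\e$ by
$\varphi,\varphi'$. Now use the inequality
\[
\max\{x,x'\}\ge(1-a)x+ax'+c|x'-x|,\qquad 0<c\le\min\{a,1-a\}.
\]
Together with (\ref{ray}) and the upper semicontinuity of $\UU$, it gives
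\[
\MA(U)\le v\,e^{U-\hat\tau}\nu,\qquad
\nu:=C\,e^{-c\left|b'\log|\zeta|^2+y\right|}\,\frac{d\lambda(\zeta)}{|\zeta|^2}\wedge e^\tau\mu ,
\]
where $y=(\varphi'-\varphi-b'\log|z_1|^2)|_F$. The function $y$ is a difference of quasi-psh
functions, and $e^\tau\mu$ has an $L^p$ density. For small $c$, the inequalities of Skoda
and H\"older show that $\nu$ has an $L^{p'}$ density on $\Pi$ for some $p'>1$. The measure
$\nu$ does not depend on $\e$.

Lemma \ref{uniform} now gives $U\ge\hat\tau-C$. For $x\in F$ the function
$\sigma\mapsto\UU(x,\sigma)$ is subharmonic on $\mathbb D$. Its boundary values are at most
$\Phi_\e(x)$, and its value at $0$ is the value of $\UU$ on the zero section of $N_F$. This
proves (\ref{goal}).

\subsection{Completion of the proof}\label{end}
Take a sequence $\e_i\downarrow0$. By (\ref{goal}) and the bound $\Phi_\e\le C$, the weight
\[
\Phi=C+\lim_{j\to\infty}\big(\sup_{i\ge j}\Phi_{\e_i}\big)^*
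\]
is psh and satisfies $\Phi|_S\ge\tau$. If $\int|f|^2e^{-(m-1)\tau}\mu<\infty$, then strong
openness on $F$ gives (\ref{I}) for some $\eta>0$. By (\ref{restr}), Lemma \ref{lift}
applies with $O=X$, $Q=(m-1)D$ and $w=(m-1)\Phi$. Theorem \ref{main} is proved.
$\square$\vspace{3mm}

\noindent{\bf Proof of Corollary \ref{cor}.} By strong openness $\mu$ has an $L^p$ density.
Also $A(E)>\ord_E\vartheta$ for all $E$, so $\delta_P<1$ and (H) always holds. Given
$f\ne0$, take $\tau=\frac1m\log|f|^2$. $\square$\vspace{3mm}

\noindent{\bf Deduction of Tsuji's theorem.} In the notation of \cite{Ts}, $\pi_*\mu$ is a
constant times $h_L^d\,dV^{-1}\,dV[\Psi_S]$. So the condition on $f$ there is our $L^2$
condition. Suppose that $S$ is smooth and that $\pi_*(e^\tau\mu)$ has bounded density.

If $y$ is a local equation of $P$, then $|y|^{-2c}e^\tau\mu$ is locally finite for all $c<1$.
Hence $\ord_P\tau\ge\delta_P$, which implies (H).

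Put $\chi=\vartheta+\varphi_{(B-F)^+}$ on $F$. For small $\eta>0$, the locus where
$e^{-(1+\eta)\chi}$ is not integrable does not dominate $S$. So there is a nonzero ideal
$\mathfrak b$ on $S$ with $\int|\mathfrak b|^2e^{-\eta\chi}e^\tau\mu<\infty$. By boundedness,
$\int|\mathfrak b|^{-2\eta'}e^\tau\mu<\infty$ for small $\eta'>0$. H\"older's inequality gives
$\int e^{-\eta''\chi}e^\tau\mu<\infty$ for some $\eta''>0$. The density of $e^\tau\mu$ is at most
$Ce^{-\chi}$, so it is in $L^{1+\eta''}$. $\square$

\section{Proof of Theorem \ref{second}}
Here the passage to the limit uses the following result in place of Section 6.

\begin{theorem}[{\cite[Theorem 1.1]{LWZZ}}]\label{lelong}
Let $(X',\omega')$ be a compact K\"ahler manifold, and let $L'$ be a line bundle which has a psh weight
with trivial multiplier ideal. Suppose that $K_{X'}+L'$ is pseudoeffective. For $t\ge0$ let
$\Psi_t$ be the largest weight on $K_{X'}+L'$ with curvature $\ge-t\omega'$ lying below a
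fixed smooth weight. Then $e^{l(\Psi_t-\Psi_0)}\to1$ in $L^1$ as $t\downarrow0$, for every
$l>0$. $\square$
\end{theorem}
As $l$ is arbitrary, it follows that $\ord_\Gamma\Psi_0=\lim_{t\downarrow0}\ord_\Gamma\Psi_t$
for every prime divisor $\Gamma$ over $X'$.

Write $\I(\rho^*\varphi^\flat)=\OO(-G')$ and $L'=\rho^*L-G'$. Then
$\rho^*\varphi^\flat-\varphi_{G'}$ is a psh weight on $L'$ with trivial multiplier ideal.
In Section \ref{models} take Demailly's approximations $\varphi_\e$, so that
$\ord_\Gamma\varphi_\e\to\ord_\Gamma\varphi$ for every $\Gamma$. Take $Y_\e$ dominating
$X'$, with the components of $G'$ among the $\Gamma_i$. Proposition \ref{loss} gives
$2\e$-psh weights $V^\e$ on $D$ with $\tau\le V^\e+O(1)$ on $S$.

For a component $\Gamma$ of $G'$ we have $\ord_\Gamma\varphi\ge\ord_\Gamma G'$, and the latter
is an integer. By the definition of $G_i$,
\[
\ord_\Gamma V^\e\ge\ord_\Gamma(G'-K_{X'/X})-o(1).
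\]
Let $|s_{G'}|$ be taken in a smooth metric. For suitable $\eta_\e\to0$ it follows that
\[
V^\e+\varphi_{K_{X'/X}}-\varphi_{G'}+\eta_\e\log|s_{G'}|^2
\]
is a weight on $K_{X'}+L'$ with curvature $\ge-o(1)\omega'$. So $K_{X'}+L'$ is
pseudoeffective and Theorem \ref{lelong} applies. The weight
$\Phi=\Psi_0+\varphi_{G'}-\varphi_{K_{X'/X}}$ descends to a psh weight on $D$, and
\[
\ord_\Gamma\Phi\le\liminf_{\e\to0}\ord_\Gamma V^\e
\]
for every prime divisor $\Gamma$ over $X$. Hence $\Phi$ has zero generic Lelong number along
$S$. By (\ref{restr}), also $\ord_\Gamma\Phi\le\ord_E\tau$ for every test pair $(\Gamma,E)$.
By (\ref{I}), Lemma \ref{lift} applies with $O=X$ and $w=(m-1)\Phi$. $\square$

\end{document}
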